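\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\newcommand\cM{{\mathcal M}}
\DeclareMathOperator{\cl}{cl}

\title{A short proof of the $k$-fold circuit property\\ for pseudomodular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The double circuit property of Dress and Lov\'asz was generalised to $k$-fold circuits by Jackson, Nixon and Smith in 2024. They constructed modular sublattices of the lattice of flats in order to prove that pseudomodular matroids have the $k$-fold circuit property for every $k$. We give a short direct proof, which uses only a telescoping sum and the definition of pseudomodularity. The same sum leads to a positive answer to one of their questions: in any matroid, the double circuit property implies the $k$-fold circuit property for every $k$. We use this to reprove their theorem on count matroids for a larger range of parameters, which includes the $2$-dimensional rigidity matroid.
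\end{abstract}

\paragraph{MSC classes:} 05B35, 06C10

\section{Introduction}

Let $\cM=(E,r)$ be a matroid of finite rank, where $E$ may be infinite. For an integer $k\geq 0$, a \emph{$k$-fold circuit} of $\cM$ is a finite set $D\subseteq E$ which is a union of circuits and has rank $|D|-k$. Thus the $1$-fold circuits are the circuits, and the $2$-fold circuits are the \emph{double circuits} of Lov\'asz~\cite{Lov}. When $k\geq1$, the complements in $D$ of the $(k-1)$-fold circuits inside $D$ form a partition $\{A_1,\dots,A_\ell\}$ of $D$, called its \emph{principal partition}. We refer to the flat
\[
F=\bigcap_{i=1}^\ell \cl(D\setminus A_i)
\]
as the \emph{kernel} of $D$. In the terminology of Jackson, Nixon and Smith~\cite{JNS}, $D$ is \emph{balanced} if $r(F)=\ell-k$, and the \emph{$k$-fold circuit property} is the requirement that every $k$-fold circuit of $\cM$ be balanced. For example, let $k\geq2$ and take $k+1$ internally disjoint paths between two vertices $u,v$ of a complete graph. Their union is a $k$-fold circuit of the cycle matroid. Its parts are the paths and its kernel is $\{uv\}$, so it is balanced.

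The case $k=2$, known as the \emph{double circuit property}, comes from matroid matching. Dress and Lov\'asz~\cite{DL} used it to carry Lov\'asz's min-max formula beyond linear matroids, and in particular to full algebraic matroids. Bj\"orner and Lov\'asz~\cite{BL} introduced pseudomodularity, a weak form of modularity which full algebraic matroids possess, and Hochst\"attler and Kern~\cite{HK} proved that it implies the double circuit property. Dress, Hochst\"attler and Kern~\cite{DHK} placed this result in a general theory of modular sublattices. Makai~\cite{Mak} obtained the double circuit property for count matroids of sufficiently dense hypergraphs.

The main theorem of Jackson, Nixon and Smith~\cite[Theorem 5.4]{JNS} is that pseudomodularity implies the $k$-fold circuit property for every $k\geq1$. Their proof has three stages. They characterise balanced $k$-fold circuits by means of modular pairs of flats. They then prove a variant of the sublattice theorem of~\cite{DHK}, by induction over the intervals of a modular geometric lattice. Finally, they verify its hypotheses for a map from the Boolean lattice on $\ell$ elements to the intersections of the flats $\cl(D\setminus A_i)$.

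\subsection{Main results}

We give a direct proof of their theorem (Theorem~\ref{thm:pseudo}). A telescoping sum shows that $D$ is balanced exactly when each part $A_i$ has rank $|A_i|-1$ after the kernel is contracted (Lemma~\ref{lem:criterion}). In the example above, this says that identifying $u$ and $v$ closes each path into a cycle. The condition can be checked for one part at a time. If we contract $\cl(D\setminus A_i)\cap\cl(D\setminus A_j)$ in place of the kernel, then it holds in every matroid, and pseudomodularity lets us intersect these flats over all $j$. This is the whole argument. It needs no sublattice or lattice homomorphism, and the rank of no intersection other than the kernel has to be determined.

The criterion has a second application. We show that the double circuit property implies the $k$-fold circuit property for all $k$ (Theorem~\ref{thm:double}), which answers \cite[Question 7.1]{JNS}. We deduce that the full count matroid $\cM(a,b)$ has the $k$-fold circuit property whenever $0\leq b\leq 3a/2$ (Theorem~\ref{thm:count}). This was proved for $0\leq b\leq a$ in~\cite{JNS}, where the case of $\cM(2,3)$ was left open.

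Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:kcp} contains the criterion, and Section~\ref{sec:pseudo} completes the proof of the main theorem. That proof does not depend on Sections~\ref{sec:double} and~\ref{sec:count}, which treat the double circuit property and count matroids. We end with some remarks in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

Our proofs assume only textbook matroid theory, for which see~\cite{Oxl}.

\subsection{Matroids and lattices}

In the lattice of flats of $\cM$, the meet of $X$ and $Y$ is $X\cap Y$ and their join is $X\vee Y=\cl(X\cup Y)$. For arbitrary sets $A,X\subseteq E$ we put
\[
r(A\mid X)=r(A\cup X)-r(X),
\]
the rank of $A\setminus X$ in the contraction $\cM/X$. This number does not change if $A$ or $X$ is replaced by its closure. By submodularity,
\begin{equation}\label{eq:mono}
r(A\mid X)\geq r(A\mid Y)\qquad\text{whenever } X\subseteq Y.
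\end{equation}

\subsection{\boldmath $k$-fold circuits}

A set $S$ is \emph{cyclic} if it is a union of circuits or, equivalently, if $r(S-e)=r(S)$ for all $e\in S$. The \emph{nullity} of a finite set $S$ is $|S|-r(S)$. So the $k$-fold circuits are the cyclic sets of nullity $k$.

Let $D$ be a $k$-fold circuit with $k\geq1$. We recall why its principal partition is a partition. A set $A\subseteq D$ is a flat of the dual matroid $(\cM|_D)^*$ exactly when $D\setminus A$ is cyclic, and its rank in this dual is $k$ minus the nullity of $D\setminus A$. Hence $A_1,\dots,A_\ell$ are the rank one flats of $(\cM|_D)^*$. They partition $D$ because this matroid has no loops.

Throughout the paper we write $F_i=\cl(D\setminus A_i)$, so that the kernel of $D$ is $F=F_1\cap\dots\cap F_\ell$. Since $D$ and $D\setminus A_i$ have nullities $k$ and $k-1$,
\begin{equation}\label{eq:part}
r(A_i\mid F_i)=r(D)-r(D\setminus A_i)=|A_i|-1.
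\end{equation}

\section{\boldmath The $k$-fold circuit property}\label{sec:kcp}

The inequality in the following lemma is from \cite[Theorem 4.1]{JNS}, where the case of equality is described by modular pairs. Our description is closer in spirit to the series reduction property of Dress and Lov\'asz~\cite{DL}, which also deals with one set of series elements at a time.

\begin{lemma}\label{lem:criterion}
Let $D$ be a $k$-fold circuit in a matroid $\cM$, with principal partition $\{A_1,\dots,A_\ell\}$ and kernel $F$. Then $r(F)\leq\ell-k$. Moreover, $D$ is balanced if and only if $r(A_i\mid F)=|A_i|-1$ for all $1\leq i\leq\ell$.
\end{lemma}

\begin{proof}
Put $X_i=F\cup A_1\cup\dots\cup A_{i-1}$. Then $F\subseteq X_i\subseteq F_i$, so \eqref{eq:mono} and \eqref{eq:part} give
\begin{equation}\label{eq:sandwich}
r(A_i\mid F)\geq r(A_i\mid X_i)\geq|A_i|-1.
\end{equation}
The sum of the middle terms telescopes to $r(F\cup D)-r(F)$. As $F\subseteq\cl(D)$, we obtain
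\[
|D|-k-r(F)=\sum_{i=1}^\ell r(A_i\mid X_i)\geq|D|-\ell.
\]
Thus $r(F)\leq\ell-k$, with equality if and only if $r(A_i\mid X_i)=|A_i|-1$ for all $i$. By \eqref{eq:sandwich}, this happens if $r(A_i\mid F)=|A_i|-1$ for all $i$. Conversely, equality gives $r(A_1\mid F)=|A_1|-1$ because $X_1=F$, and any part may be numbered first.
\end{proof}

\section{Pseudomodular matroids}\label{sec:pseudo}

We use the same definition as \cite[Definition 5.1]{JNS}, written in our notation.

\begin{definition}\label{def:pseudo}
A matroid is \emph{pseudomodular} if any flats $X,Y,Z$ with $r(Z\mid X)=r(Z\mid Y)=r(Z\mid X\vee Y)$ also satisfy
\[
r\big((X\vee Z)\cap(Y\vee Z)\big)-r(X\cap Y)=r(Z\mid X).
\]
\end{definition}

We need one consequence of the definition. It is essentially the existence of the `pseudointersections' of Bj\"orner and Lov\'asz~\cite{BL}.

\begin{lemma}\label{lem:meet}
Let $W$ be a flat of a pseudomodular matroid and let $A\subseteq E$. Then the family of flats $X\subseteq W$ with $r(A\mid X)=r(A\mid W)$ is closed under pairwise intersection.
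\end{lemma}

\begin{proof}
Let $X,Y$ belong to the family, and put $Z=\cl(A)$ and $t=r(A\mid W)$. Since $X\subseteq X\vee Y\subseteq W$, we have $r(A\mid X\vee Y)=t$ by \eqref{eq:mono}. So Definition~\ref{def:pseudo} applies to $X,Y,Z$. Using \eqref{eq:mono} and the inclusion $A\cup(X\cap Y)\subseteq(X\vee Z)\cap(Y\vee Z)$, we get
\[
t\leq r(A\mid X\cap Y)\leq r\big((X\vee Z)\cap(Y\vee Z)\big)-r(X\cap Y)=t.\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 5.4]{JNS}}]\label{thm:pseudo}
If $\cM$ is a pseudomodular matroid and $k\geq1$, then $\cM$ has the $k$-fold circuit property.
\end{theorem}

\begin{proof}
Let $D$ be a $k$-fold circuit of $\cM$. Fix a part $A_i$ of its principal partition and an element $e\in A_i$. For $j\neq i$, the set $R=D\setminus(A_i\cup A_j)$ is contained in $F_i\cap F_j$, and $R\cup A_i=D\setminus A_j$ is cyclic. Together with \eqref{eq:mono} and \eqref{eq:part}, this gives
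\[
|A_i|-1=r(A_i\mid F_i)\leq r(A_i\mid F_i\cap F_j)\leq r(A_i\mid R)=r(A_i-e\mid R)\leq|A_i|-1.
\]
Hence $r(A_i\mid F_i\cap F_j)=r(A_i\mid F_i)$ for all $1\leq j\leq \ell$, the case $j=i$ being trivial. The kernel $F$ is the intersection of these $\ell$ flats $F_i\cap F_j$, so Lemma~\ref{lem:meet} with $W=F_i$ gives $r(A_i\mid F)=|A_i|-1$. As $i$ was arbitrary, $D$ is balanced by Lemma~\ref{lem:criterion}.
\end{proof}

Since we allow infinite ground sets, the theorem covers the full linear, algebraic, cycle and transversal matroids considered in~\cite{JNS}.

\section{Matroids with the double circuit property}\label{sec:double}

We first express Lemma~\ref{lem:criterion} in terms of closure. Let $D$ be a $k$-fold circuit and let $e\in A_i$. Since $r(D-e)=r(D)$, equation \eqref{eq:part} gives
\begin{equation}\label{eq:indep}
r(A_i-e\mid F_i)=|A_i-e|.
\end{equation}

\begin{lemma}\label{lem:closure}
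A $k$-fold circuit with principal partition $\{A_1,\dots,A_\ell\}$ and kernel $F$ is balanced if and only if $e\in\cl(F\cup(A_i-e))$ for all $1\leq i\leq\ell$ and all $e\in A_i$.
\end{lemma}

\begin{proof}
By \eqref{eq:mono} and \eqref{eq:indep}, we have $r(A_i-e\mid F)=|A_i|-1$. So $e\in\cl(F\cup(A_i-e))$ if and only if $r(A_i\mid F)=|A_i|-1$. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{theorem}\label{thm:double}
If a matroid $\cM$ has the double circuit property, then it has the $k$-fold circuit property for all $k\geq1$.
\end{theorem}

\begin{proof}
Let $D$ be a $k$-fold circuit of $\cM$ with principal partition $\{A_1,\dots,A_\ell\}$ and kernel $F$.

\begin{claim}\label{clm:kernel}
If $D'\subseteq D\cup F$ is a double circuit with kernel $F'$, then $F'\subseteq F$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:kernel}]
Fix $j$ and choose $g\in A_j$. Since $D'$ has nullity two, $D'-g$ contains a circuit $C$. This circuit lies in $F_j\cup(A_j-g)$. By \eqref{eq:indep}, every element of $A_j-g$ is a coloop of the restriction of $\cM$ to that set, and so $C\subseteq F_j$. As $F'$ is the intersection of the closures of the circuits in $D'$, we have $F'\subseteq\cl(C)\subseteq F_j$. This holds for every $j$.
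\end{proof}

Let $e\in A_i$. Since $D$ is cyclic, we can choose a minimal set $S\subseteq D-e$ with $e\in\cl(F\cup S)$. By Lemma~\ref{lem:closure}, it is enough to prove that $S\subseteq A_i$. Suppose instead that $f\in S\cap A_j$ for some $j\neq i$. The minimality of $S$ implies that $e\notin F$. Hence there is a circuit $C$ with $e\in C\subseteq(F\cup S)+e$.

The set $D\setminus A_j$ is cyclic, contains $e$ and avoids $f$. So $e\in\cl(D-e-f)$, and therefore
\[
\cl(D-e-f)=\cl(D-f)=\cl(D).
\]
We can thus extend the independent set $C-e-f$ to a basis $B$ of $\cl(D)$ by adding elements of $D-e-f$. The set $B+e+f$ has nullity two, so the union $D'$ of its circuits is a double circuit, and $D'\subseteq D\cup F$. Let $F'$ be the kernel of $D'$, and let $A'$ be the part of its principal partition which contains $e$.

The circuits in $D'$ are the complements of its parts, so each circuit in $D'$ through $e$ contains $A'$. Applying this to $C$ and to the circuit in $B+e$, we find that $A'\subseteq C-f$. By hypothesis $D'$ is balanced. Lemma~\ref{lem:closure} and Claim~\ref{clm:kernel} now give
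\[
e\in\cl\big(F'\cup(A'-e)\big)\subseteq\cl\big(F\cup(C-e-f)\big)\subseteq\cl\big(F\cup(S-f)\big),
\]
contrary to the minimality of $S$.
\end{proof}

\section{\boldmath The $k$-fold circuit property in count matroids}\label{sec:count}

Fix integers $a,b$ with $0\leq b<2a$. Consider a finite multigraph with $\max\{a-b,0\}$ loops at each vertex and $2a-b$ edges between each two distinct vertices. For a set $J$ of edges, let $V(J)$ be the set of their ends. For a set $U$ of vertices, let $K(U)$ be the set of edges with all ends in $U$. The \emph{full count matroid} $\cM(a,b)$ is defined on the edges of this multigraph by declaring $I$ independent when $|J|\leq a|V(J)|-b$ for every non-empty $J\subseteq I$. Single edges are independent, and so
\begin{equation}\label{eq:count}
r(J)\leq a|V(J)|-b\qquad\text{for every non-empty set $J$ of edges.}
\end{equation}
We will use the following standard facts.

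\begin{lemma}\label{lem:count}
The following hold in $\cM(a,b)$.
\begin{enumerate}
\item[(a)] If $I$ is independent, $v\notin V(I)$, and $N$ is a set of at most $a$ non-loop edges at $v$, then $I\cup N$ is independent.
\item[(b)] If $C$ is a circuit, then $r(C)=a|V(C)|-b$ and $K(V(C))\subseteq\cl(C)$.
\item[(c)] If $b\leq3a/2$, then $r(K(U))\geq a|U|-b$ for every set $U$ of vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $J\subseteq I\cup N$ meet $N$. If $J$ also meets $I$, then $|J|\leq a|V(J\cap I)|-b+a\leq a|V(J)|-b$. If $J\subseteq N$, then either $|V(J)|=2$ and $|J|\leq2a-b$, or $|V(J)|\geq3$ and $|J|\leq a<3a-b$.

(b) A minimal dependent set must itself violate the count, so $r(C)=|C|-1\geq a|V(C)|-b$. On the other hand, $r(C)\leq r(K(V(C)))\leq a|V(C)|-b$ by \eqref{eq:count}.

(c) For $|U|\leq2$, use the empty set, the loops at a vertex, or the $2a-b$ edges between two vertices. If $|U|\geq3$ and $v\in U$, then at least $2(2a-b)\geq a$ edges join $v$ to $U-v$, and the result follows from (a) by induction.
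\end{proof}

By Theorem~\ref{thm:double}, we only have to consider double circuits. For these, the next result goes back to Makai~\cite{Mak}, and we count vertices much as in \cite[Proposition 6.3]{JNS}.

\begin{theorem}\label{thm:count}
Let $a\geq1$ and $0\leq b\leq3a/2$. Then $\cM(a,b)$ has the $k$-fold circuit property for all $k\geq1$.
\end{theorem}

\begin{proof}
Let $D$ be a double circuit with principal partition $\{A_1,\dots,A_\ell\}$ and kernel $F$. By Lemma~\ref{lem:criterion} and Theorem~\ref{thm:double}, it suffices to show that $r(F)\geq\ell-2$. We may therefore assume that $\ell\geq3$.

Put $C_i=D\setminus A_i$, $V_i=V(C_i)$ and $V=V(D)$. Then $D=C_1\cup C_2$, and $C_1\cap C_2$ is independent and non-empty. By Lemma~\ref{lem:count}(b),
\[
r(D)=r(C_1)+r(C_2)-|C_1\cap C_2|\geq(a|V_1|-b)+(a|V_2|-b)-(a|V_1\cap V_2|-b)=a|V|-b.
\]
Equality holds by \eqref{eq:count}. Hence $a|V\setminus V_i|=r(D)-r(C_i)=|A_i|-1$ for each $i$. Let $U=V_1\cap\dots\cap V_\ell$. Then $K(U)\subseteq F$ by Lemma~\ref{lem:count}(b), and Lemma~\ref{lem:count}(c) gives
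\[
r(F)\geq a|U|-b\geq a|V|-b-\sum_{i=1}^\ell a|V\setminus V_i|=(|D|-2)-(|D|-\ell)=\ell-2.\qedhere
\]
\end{proof}

The hypothesis $b\leq3a/2$ cannot be omitted, even when $k=2$.

\begin{example}\label{ex:35}
Let $D$ be the edge set of a copy of $K_{4,9}$ in $\cM(3,5)$. The inequality $st\leq3(s+t)-5$ is equivalent to $(s-3)(t-3)\leq4$. For $1\leq s\leq4$ and $1\leq t\leq8$, it fails only at $(s,t)=(4,8)$, and there only by one. Hence the nine copies of $K_{4,8}$ in $D$ are circuits. Lemma~\ref{lem:count}(a) and \eqref{eq:count} give $r(D)=34$, so $D$ is a double circuit whose parts are nine stars. By Lemma~\ref{lem:count}(a) again, each edge of the kernel has both ends among the four vertices common to these circuits. Thus $r(F)\leq6<7=\ell-2$.
\end{example}

This example shows that the range $0\leq b\leq2a-1$ stated in \cite[Corollary 6.4]{JNS} is too wide. The argument there assumes the conclusion of Lemma~\ref{lem:count}(c), which fails for $|U|=3$ when $b>3a/2$. Makai's theorem, which has a density hypothesis, is not affected.

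\section{Concluding remarks}\label{sec:conclusion}

\noindent 1. We did not need the description of balanced $k$-fold circuits by modular pairs in \cite[Theorem 4.1]{JNS}, but its proof can also be read as a telescoping sum. Put $Y_n=F_1\cap\dots\cap F_n$. For $2\leq n\leq\ell$ we have $D\subseteq Y_{n-1}\cup F_n\subseteq\cl(D)$, so \eqref{eq:part} gives
\[
0\leq r(Y_{n-1})+r(F_n)-r(Y_{n-1}\vee F_n)-r(Y_n)=r(Y_{n-1})-r(Y_n)-(|A_n|-1).
\]
These numbers add up to $\ell-k-r(F)$. Hence $D$ is balanced exactly when all the pairs $(Y_{n-1},F_n)$ are modular.

\medskip

\noindent 2. Theorem~\ref{thm:count} applies to the $2$-dimensional rigidity matroid, which is $\cM(2,3)$. Hewetson, Jackson, Nixon and Smith~\cite{HJNS} showed that the $d$-dimensional rigidity matroid fails the $k$-fold circuit property when $d\geq4$ and $k\geq2$, and left the case $d=3$ open. By Theorem~\ref{thm:double}, a positive answer for $d=3$ and $k=2$ would give a positive answer for $d=3$ and every $k$.

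\end{document}
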